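\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Th}{\mathrm{Thick}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{The Thick Points of Planar Brownian Motion Carry a Chaos of Full Dimension, but No Local One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point $x$ is $\alpha$-thick for planar Brownian motion if the number of excursions from $x$ that reach distance $r$ is asymptotic to $\alpha\log(1/r)$. A\"{\i}d\'ekon, Qian and Zeitouni showed that these points form a set of dimension $2-c^*\alpha$, with $c^*<1$. The measure of Bass, Burdzy and Khoshnevisan has the smaller dimension $2-\alpha$, and they asked for an analogue suited to the whole set.

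For every $0<\alpha\le 2/c^*$ we construct a nonzero multiplicative chaos that is carried by the $\alpha$-thick points and has dimension $2-c^*\alpha$. It is driven by a law on trees that attains the minimum in an entropy formula for $c^*$.

We also prove that no such measure can depend locally on the path. A local measure of finite mean on the $\alpha$-thick points is determined by its intensity, and has dimension at most $2-\alpha$. This gives a new characterization of the Bass--Burdzy--Khoshnevisan measure.
\end{abstract}

\noindent{\bf Keywords:} Brownian motion, thick points, multiplicative chaos, energy, Galton--Watson tree.

\section{Introduction and main results}

Planar Brownian motion visits some points uncountably often (Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}). One way to grade these points is to count the excursions made from them. Let $W$ be planar Brownian motion started at $0$, and let $\zeta$ be its exit time from the unit disc $\D$. Write $N(x,r)$ for the number of excursions of $W[0,\zeta]$ from $x$ to $x$ that reach distance $r$ from $x$. For $\alpha>0$, put
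\[
\Th_\alpha=\Big\{x\in\D:\ \lim_{r\downarrow0}\frac{N(x,r)}{\log(1/r)}=\alpha\Big\}.
\]

For $\alpha<1/2$, Bass, Burdzy and Khoshnevisan \cite{BBK} constructed a random measure $\M_\alpha$ of dimension $2-\alpha$ on $\Th_\alpha$. A\"{\i}d\'ekon, Hu and Shi \cite{AHS} and Jego \cite{J1} extended it to all $\alpha<2$, and it is now called Brownian multiplicative chaos. The points that are $\alpha$-thick for occupation measure also have dimension $2-\alpha$ (Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}). The dimension of $\Th_\alpha$ itself, which is Problem 6 in \cite{MP}, was found only recently. A\"{\i}d\'ekon, Qian and Zeitouni (\cite{AQZ}, Theorems 1.1 and 1.3) proved that there is a constant $c^*\in(0.61,0.76)$ such that, for each $\alpha$, almost surely
\begin{equation}\label{eq:AQZ}
\dim\Th_\alpha=2-c^*\alpha\quad\mbox{if }\alpha\le 2/c^*,
\qquad \Th_\alpha=\emptyset\quad\mbox{if }\alpha>2/c^*.
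\end{equation}
Here $\dim$ is Hausdorff dimension, and $\dim\emptyset=0$. Thus $\M_\alpha$ lives on a negligible part of $\Th_\alpha$. Question 3 of \cite{AQZ} asks whether an analogue of $\M_\alpha$ can be constructed for the whole set.

The answer depends on which features of $\M_\alpha$ are to be kept. First, $\M_\alpha$ is a \emph{chaos}: it is a limit of absolutely continuous random measures, and the path seen from a typical point has a prescribed law. Second, it is \emph{local}: its restriction to a disc depends only on what the path does in that disc. We show that the first feature is compatible with full dimension, and that the second is not.

All random trees below are rooted, ordered and locally finite. For a tree $\tau$, let $\tau|n$ be its restriction to generations $0,\dots,n$. Let $Z_n$ be the size of generation $n$, and let $I_n$ be the number of vertices of generation $n$ that have infinitely many descendants. Let $\GW$ be the Galton--Watson law with offspring probabilities $2^{-k-1}$, $k\ge0$. Any finite measure $Q$ on trees has {\bf densities}
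\[
M_n(t)=\frac{Q(\tau|n=t|n)}{\GW(\tau|n=t|n)},
\]
which form a $\GW$-martingale.

The Brownian path defines a tree around every point. Let
\[
\Xi=\{(x,\rho):\ 0<\rho<\min(|x|,1-|x|)\},
\]
with Lebesgue measure $d\xi=dx\,d\rho$. For $\xi=(x,\rho)\in\Xi$ and $k\ge-1$, let $C_k(\xi)$ be the circle of radius $\rho e^{-k-1}$ about $x$. The \emph{root passage} is the piece of $W$ from the first hitting time $\sigma(\xi)$ of $C_0$ to the next hit of $C_{-1}$. A passage of generation $k$ runs from $C_k$ to $C_{k-1}$. Its children are its successive pieces from a hit of $C_{k+1}$ to the next hit of $C_k$. This gives a tree $\tau(\xi)$. For fixed $\xi$ it has law $\GW$ and is independent of the event $\{\sigma(\xi)<\zeta\}$, whose probability we denote by $p(\xi)$.

\begin{dfn}
Given $Q$ with densities $M_n$, let
\[
Y_n(\xi)=\one\{\sigma(\xi)<\zeta\}\,M_n(\tau(\xi)),\qquad
\Lambda_n(d\xi)=Y_n(\xi)\,d\xi .
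\]
Suppose that there is a random measure $\Lambda$ on $\Xi$ such that $\Lambda_n(f)\to\Lambda(f)$ in $L^1$ for every continuous $f$ on $\overline\Xi$. Then the image of $\Lambda$ under $(x,\rho)\mapsto x$ is called the {\bf chaos} of $Q$.
\end{dfn}

A chaos is a function of $W[0,\zeta]$, and its total mass has finite mean.

\begin{thm}\label{thm:main}
Let $0<\alpha\le2/c^*$. There is a law $Q_\alpha$ on trees whose chaos $\nu_\alpha$ exists and, with probability one, is nonzero, is carried by $\Th_\alpha$, and vanishes on every Borel set of dimension less than $2-c^*\alpha$.
\end{thm}

In particular $\Th_{2/c^*}$ is a.s.\ nonempty, which (\ref{eq:AQZ}) does not decide. Theorem \ref{thm:main} follows from the next two results. The first constructs the chaos of an arbitrary law whose densities grow slowly enough. No Markov or scaling property of the law is assumed.

\begin{thm}\label{thm:chaos}
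Let $0<h\le2$, and let $Q$ be a law on trees such that, $Q$-a.s.,
\begin{equation}\label{eq:growth}
\log M_n\le hn-\sqrt n\qquad\mbox{for all large }n .
\end{equation}
Then the chaos $\nu$ of $Q$ exists, and the following hold.
\begin{enumerate}
\item[(i)] For every Borel $f\ge0$,
\[
\E\int f(\xi,\tau(\xi))\,\Lambda(d\xi)=\iint f(\xi,t)\,p(\xi)\,d\xi\,Q(dt).
\]
\item[(ii)] Almost surely $\Lambda\ne0$, and for $\Lambda$-a.e.\ $\xi=(x,\rho)$ all visits of $W[0,\zeta]$ to $x$ occur during the root passage.
\item[(iii)] If $h<2$, then a.s.\ $\nu$ is an increasing limit of measures $\nu'$ of finite energy $\iint|x-x'|^{h-2}\,\nu'(dx)\,\nu'(dx')$.
\end{enumerate}
\end{thm}

Call a law $Q$ {\bf $\alpha$-thick} if $I_n/n\to\alpha$, $Q$-a.s. Define its {\bf entropy rate} $h(Q)$ as the $Q$-essential supremum of $\limsup n^{-1}\log M_n$.

\begin{thm}[An optimal law]\label{thm:opt}
For every $\alpha>0$ there is an $\alpha$-thick law $Q_\alpha$ that satisfies (\ref{eq:growth}) with $h=c^*\alpha$. Moreover,
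\begin{equation}\label{eq:var}
c^*=\min\{h(Q):\ Q\mbox{ is $1$-thick}\}.
\end{equation}
\end{thm}

In \cite{AQZ}, $c^*$ is represented as a limit of values of variational problems, and Question 2 there asks for a single such problem. Formula (\ref{eq:var}) gives one, although it is infinite-dimensional and does not evaluate $c^*$. What matters for Theorem \ref{thm:main} is that the minimum is attained. Nearly optimal laws can be extracted from the results of \cite{AQZ}, but we cannot simply switch from one to a better one: the bound we have on the cost of a switch at generation $n$ is of order $n$. We therefore run many laws of small thickness side by side, and replace them one at a time.

The proof of Theorem \ref{thm:chaos} is a truncated second moment argument, like Berestycki's \cite{Ber} for Gaussian chaos. It uses the decoupling of excursions across annuli, an idea from \cite{DPRZ}. The proof of Theorem \ref{thm:opt} uses size-biased trees as in Lyons, Pemantle and Peres \cite{LPP}. Changes of law along a spine give the upper bound on $c^*$ in \cite{AQZ}. Zhao and Zhao \cite{ZZ} also construct laws for the radial motion, to study the Hausdorff measure of level sets.

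\subsection{Local measures}

For a Borel set $A\subset\D$, let $W^A$ be the path $W[0,\zeta]$ with the time spent outside $A$ deleted. It is sent to a cemetery point at the end of its lifetime.

\begin{dfn}
A random measure $\mu$ on $\D$ with $\E\mu(\D)<\infty$ is {\bf local} if, for every open disc $D\subset\D$, the restriction of $\mu$ to $D$ is a.s.\ a measurable function of $W^D$. Its {\bf intensity} is the measure $\E\mu(\cdot)$.
\end{dfn}

Occupation measure is local. So is $\M_\alpha$ for $\alpha<2$, since it is a limit of functionals of the local times of small circles \cite{J1}. Its intensity is equivalent to Lebesgue measure on $\D$.

\begin{thm}\label{thm:local}
Let $\alpha>0$, and let $\mu$ be a local measure that is a.s.\ carried by $\Th_\alpha$.
\begin{enumerate}
\item[(i)] If $\alpha\le2$, then $\mu$ is a.s.\ carried by a set of dimension at most $2-\alpha$. If $\alpha>2$, then $\mu=0$ a.s.
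\item[(ii)] Any local measure carried by $\Th_\alpha$ with the same intensity as $\mu$ is a.s.\ equal to $\mu$.
\end{enumerate}
In particular, if $\alpha<2$ and the intensity of $\mu$ is absolutely continuous, then $\mu=f\M_\alpha$ for a deterministic function $f$.
\end{thm}

\noindent{\sc Remark:} Jego \cite{J2} characterized Brownian multiplicative chaos, as a family indexed by domains, through its mean and a spatial Markov property. Theorem \ref{thm:local} concerns one measure in one domain, with arbitrary intensity. As in Shamov's theorem \cite{Sh} for Gaussian chaos, uniqueness comes from identifying the law of the randomness seen from a typical point.

\section{Convergence of the chaos}\label{sec:chaos}

In this section we prove Theorem \ref{thm:chaos}. We write $e^{\pm\eta}$ for a factor between $e^{-\eta}$ and $e^{\eta}$. Recall that
\begin{equation}\label{eq:GW}
\GW(Z_n>z)=\frac1{n+1}\Big(\frac n{n+1}\Big)^z,\qquad n\ge1,\ z=0,1,\dots
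\end{equation}

We also need a fact about angles. Consider concentric circles whose successive radii have ratio $e$. A \emph{step} is a piece of Brownian path from one circle to the first hit of a neighbouring one. In logarithmic coordinates, a step runs from the middle of a strip of width $2$ to its boundary. By symmetry, its angular increment is independent of which neighbour is hit, and it has characteristic function $1/\cosh$. So, given the sequence of circles visited, the angular increments are i.i.d. The sum of $L\ge1$ of them, modulo $2\pi$, has density $f_L(\theta)=\sum_{k\in\mathbb Z}e^{ik\theta}(\cosh k)^{-L}$ with respect to the uniform law. Since $f_L\ge\min f_1>0$, we get
\begin{equation}\label{eq:angle}
|\log f_L|\le C_0\beta^L,\qquad\mbox{where }\beta=1/\cosh1<e^{-2/5}.
\end{equation}

\subsection{Moment estimates}

\begin{lem}\label{lem:dec}
Fix $\xi$ and integers $1\le j<m\le n$. Let $Q$ be a finite measure carried by $\{Z_j\le z\}$. Let $F\ge0$ be a function of the ordered list of pieces of $W$ that remain when the passages of generation $j$ of $\tau(\xi)$ are cut out. Then
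\[
\E[Y_n(\xi)F]=e^{\pm2\eta}\,\E[Y_m(\xi)F],\qquad\eta=C_0z\beta^{m-j}.
\]
\end{lem}

\begin{proof}
Call the passages of generation $j$ inner pieces, and the remaining pieces outer. Rotate every piece except the first about $x$, so that it starts at angle $0$. Let $\mathcal O$ be generated by the rotated outer pieces. It determines $\tau|j$ and the event $\{\sigma<\zeta\}$. By the strong Markov property and rotation invariance, given $\mathcal O$ the rotated inner pieces are i.i.d.

Let $\tau_i$ be the subtree and $\Theta_i$ the angular increment of the $i$th inner piece. Then $F$ is a function of the rotated outer pieces and the $\Theta_i$. Given $\mathcal O$ and $\tau$, the $\Theta_i$ are independent. If $\tau_i$ reaches generation $m$ of $\tau$, then $\Theta_i$ has density $f_L$ for some $L\ge m-j$.

Let $\phi=\E[F\mid\mathcal O,\tau]$. Let $\phi_0$ be the same integral with $\Theta_i$ made uniform whenever $\tau_i$ reaches generation $m$. By (\ref{eq:angle}), $\phi=e^{\pm\eta}\phi_0$ on $\{Z_j\le z\}$. The other $\tau_i$ are determined by $\tau|m$, so $\phi_0$ depends only on $\mathcal O$ and $\tau|m$. Given these, the subtrees rooted in generation $m$ are independent with law $\GW$. Hence $\E[Y_n\phi_0]=\E[Y_m\phi_0]$ by the martingale property, and the lemma follows.
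\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:chaos} -- convergence and energy:}
Put $b_n=e^{hn-\sqrt n}$, and for $A\ge1$ let
\[
G_A=\{M_n\le Ab_n\mbox{ and }Z_n\le A(n+1)^3\mbox{ for all }n\}.
\]
By (\ref{eq:GW}), the probabilities $Q(Z_n>n^3,\,M_n\le b_n)\le e^{2n}\,\GW(Z_n>n^3)$ are summable. So $Q(G_A)\to1$ as $A\to\infty$. We use a superscript $A$ for the objects built from the measure $Q(\cdot\cap G_A)$. Its densities satisfy $M^A_n\le Ab_n$ everywhere.

For $\xi=(x,\rho)$ and $\xi'=(x',\rho')$, put
\[
K_{n,n'}(\xi,\xi')=\E[Y^A_n(\xi)\,Y^A_{n'}(\xi')].
\]
Let $d(\xi,\xi')$ be the distance from $x$ to $\bigcup_kC_k(\xi')$. If $e^{-j}<d(\xi,\xi')$, then the passages of generation $j$ of $\tau(\xi)$ meet neither $\partial\D$ nor any circle of $\xi'$. In that case Lemma \ref{lem:dec} applies with $F=Y^A_{n'}(\xi')$. This has two consequences.

First, for a.e.\ pair both $d(\xi,\xi')$ and $d(\xi',\xi)$ are positive. We can then apply the lemma at $\xi$ and at $\xi'$ with a fixed $j$. This gives $K_{n,n'}=e^{\pm o(1)}K_{m,m}$ as $m\to\infty$, uniformly in $n,n'\ge m$. So $K_{n,n'}(\xi,\xi')$ has a finite limit as $n,n'\to\infty$.

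Second, let $J=J(\xi,\xi')$ be the least $j\ge1$ such that
\[
e^{-j}<\max\{d(\xi,\xi'),d(\xi',\xi)\}.
\]
By symmetry, suppose that the maximum is $d(\xi,\xi')$. Take $m=J+\lceil10\log(J+1)\rceil$, so that $\eta\le C_0A$ in the lemma. If $n>m$, use the lemma to replace $n$ by $m$. Then bound the first factor by its supremum and use $\E Y^A_{n'}(\xi')\le1$. We obtain, for all $n,n'$,
\begin{equation}\label{eq:two}
K_{n,n'}(\xi,\xi')\le C(A,h)\,J^{20}e^{hJ-\sqrt J}.
\end{equation}

To integrate this bound, fix $x,x'$ and let $r=|x-x'|$. If $d(\xi,\xi')\le\delta\le r/2$, then $\rho'$ lies in an interval $[e^k(r-\delta),e^k(r+\delta)]$ with $1\le e^k\le2/r$. These intervals have total length $O(\delta/r)$. The condition $d(\xi',\xi)\le\delta$ restricts $\rho$ in the same way. Hence, for $0\le s<2$,
\[
\iint_{\{J=j\}}\frac{d\xi\,d\xi'}{|x-x'|^s}
\le C\int_0^2r^{1-s}\min\{1,e^{-2j}r^{-2}\}\,dr
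\le C(s)\,j\,e^{-(2-s)j}.
\]
Taking $s=2-h$ and using (\ref{eq:two}) gives
\begin{equation}\label{eq:energy}
\iint|x-x'|^{h-2}\sup_{n,n'}K_{n,n'}(\xi,\xi')\,d\xi\,d\xi'
\le C\sum_jj^{21}e^{-\sqrt j}<\infty .
\end{equation}

By dominated convergence, $\Lambda_n^A(f)$ is Cauchy in $L^2$ for every bounded $f$. The difference $\Lambda_n-\Lambda^A_n$ is a positive measure of mean mass $Q(G_A^c)\int p\,d\xi$. So $\Lambda_n(f)$ is Cauchy in $L^1$. Letting $f$ run over a countable dense subset of $C(\overline\Xi)$, we obtain limit measures $\Lambda^A\uparrow\Lambda$, and the convergence is a.s.\ weak along a subsequence. The intensity of $\Lambda$ is $p(\xi)\,d\xi$, so $\Lambda$ does not charge $\partial\Xi$. Finally, lower semicontinuity of energy, Fatou's lemma and (\ref{eq:energy}) show that the projection of $\Lambda^A$ has finite mean energy. This proves (iii). \qed

\subsection{The tree at a typical point}

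The tree $\tau(\xi)$ is not continuous in $\xi$. To pass to the limit, we must check that $\Lambda$ avoids the discontinuities.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:chaos} -- parts (i) and (ii):}
Let $R_t=\log(\rho/|W_t-x|)-1$, so that $C_j$ corresponds to the level $R=j$. Note that $R_0,R_\zeta<-1$. Fix $k\ge0$ and put $\bar R=\min(R,k+1)$, which is jointly continuous in $t$ and $\xi$.

Call $u$ a \emph{turning value} if it is the maximum or the minimum of $\bar R$ on some interval $[a,b]\subset[0,\zeta]$ with $|\bar R_a-u|>1/2$ and $|\bar R_b-u|>1/2$. By uniform continuity there are finitely many turning values. Let $O_\delta$ be the random open set of those $\xi$ for which at least one of the following holds:
\begin{itemize}
\item some turning value is at distance less than $\delta$ from $\{-1,\dots,k\}$;
\item there are times $a<b<c\le\zeta$ with $R_a>0$, $R_b<-1$ and $R_c>1/\delta$.
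\end{itemize}

Define $O'_\delta\supset O_\delta$ in the same way, with $\zeta$ replaced by the first time at which $|W-x|=3$. For fixed $\xi$, the event $\{\xi\in O'_\delta\}$ depends only on the radial motion outside the passages of generation $k+2$. The martingale property therefore gives
\[
\E\Lambda_n(O_\delta)\le\int\E[Y_{k+2}(\xi);\ \xi\in O'_\delta]\,d\xi\qquad(n\ge k+2).
\]
Since $O_\delta$ is open, the same bound holds for $\E\Lambda(O_\delta)$. For fixed $\xi$, a.s.\ $W$ misses $x$ and $R$ has no local extremum at an integer level. So the bound tends to $0$ with $\delta$. Thus a.s., $\Lambda$-a.e.\ $\xi$ lies outside $O_\delta$ for some $\delta>0$.

Consider such a $\xi$. We may assume that $\delta<1/4$ and $R_0,R_\zeta<-1-\delta$. List in order the levels in $\{-1,\dots,k\}$ that $\bar R$ approaches within $\delta/2$, omitting immediate repetitions. Suppose that $0$ appears, and consider an entry $j$. If the path arrives from one side of $j$ and leaves on the other, it crosses $[j-\delta,j+\delta]$. If it returns to the level it came from, then its extreme value in between is a turning value, so again it crosses $[j-\delta,j+\delta]$.

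Hence every continuous function within $\delta/2$ of $\bar R$ visits the levels $-1,\dots,k$ in exactly the listed order. If $0$ is not in the list, no such function reaches $0$. It follows that, for every function $g$ of $\tau|k$, the map
\[
\xi'\mapsto\one\{\sigma(\xi')<\zeta\}\,g(\tau(\xi'))
\]
is constant near $\xi$. The crossing property also shows that a visit of $W[0,\zeta]$ to $x$ after the root passage would put $\xi$ in $O_\delta$. There is no visit before the root passage, so the second assertion of (ii) holds.

Now let $f$ be continuous on $\overline\Xi$ and let $g$ as above be bounded. For $n\ge k$,
\[
\E\int f(\xi)\one\{\sigma(\xi)<\zeta\}\,g(\tau(\xi))\,\Lambda_n(d\xi)=\int fp\,d\xi\int g\,dQ .
\]
The integrand is $\Lambda$-a.e.\ continuous and the total masses converge in $L^1$, so the identity holds for $\Lambda$. The case $f=g=1$ shows that $\Lambda$ is carried by $\{\sigma<\zeta\}$. Since $k$ was arbitrary, (i) follows.

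It remains to show that $\Lambda\neq0$ a.s. Let $\Lambda^{(r)}$ be the measure built in the same way in the disc $r\D$, with parameter set $r\Xi$. The approximating measures increase with $r$, and hence so does $\Lambda^{(r)}$. By scaling, the events $\{\Lambda^{(r)}\ne0\}$ all have the same positive probability. They therefore agree up to null sets. Each is determined by $W$ up to its exit from $r\D$, so Blumenthal's zero--one law completes the proof. \qed

\section{An optimal law on trees}\label{sec:opt}

\subsection{Nearly optimal laws}

We use the binary tree model of \cite{AQZ}. Attach an extra vertex to the root of the infinite binary tree, as its parent. Let $S^n$ be simple random walk on the tree cut at generation $n$, started at the root and stopped at the extra vertex. Couple these walks so that $S^k$ is the trace of $S^n$ for $k\le n$. For $u$ in generation $n$, let $N(u,j)$ be the number of excursions of $S^n$ from $u$ that reach generation $j$. For a ray $\gamma=(\gamma_n)$, put $N(\gamma,j)=\lim_nN(\gamma_n,j)$. Two rays whose last common vertex is in generation $n$ are at distance $e^{-n}$.

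\begin{thm}[\cite{AQZ}, Theorem 1.4]\label{thm:tree}
Let $0<a<(\log2)/c^*$, with $c^*$ as in (\ref{eq:AQZ}). With positive probability, the set of rays $\gamma$ such that $N(\gamma,j)/j\to a$ has dimension $\log2-c^*a$.
\end{thm}

\begin{lem}\label{lem:near}
Put $h_i=c^*/i+1/i^2$. For each large integer $i$ there are a law $Q^{(i)}$ and a constant $A_i\ge2$ such that the densities of $Q^{(i)}$ satisfy $M_n\le A_ie^{h_in}$ and, $Q^{(i)}$-a.s.,
\begin{equation}\label{eq:near}
|I_n-n/i|\le n/i^2+A_i,\qquad Z_n\le2h_in^2+A_i\qquad\mbox{for all }n.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be in generation $n$. The trace of $S^n$ on the path from the extra vertex to $u$ is simple random walk on $\{-1,\dots,n\}$, reflected at $n$. Its passages form a tree $\tau_u$ with the $\GW$-law of $\tau|n$. Along a ray $\gamma$ these trees are consistent and define a tree $\tau_\gamma$. When $\tau_\gamma$ is infinite, $N(\gamma,j)=I_{j+1}(\tau_\gamma)-1$.

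Apply Theorem \ref{thm:tree} with $a=1/i$, and Frostman's lemma for Borel sets (see \cite{How}). For some constant $C$, there is an event $\Omega_0$ of positive probability on which the rays with $I_n(\tau_\gamma)/n\to1/i$ carry a probability measure $\lambda$ satisfying
\[
\lambda\{\gamma:\gamma_n=u\}\le C\,2^{-n}e^{h_in}\qquad\mbox{for all $n$ and $u$}.
\]
These conditions on the walks and $\lambda$ are Borel. By the Jankov--von Neumann theorem (\cite{Kec}, Theorem 18.1), $\lambda$ can be chosen as a universally measurable function of the walks.

Condition on $\Omega_0$, choose $\gamma$ according to $\lambda$, and let $Q$ be the law of $\tau_\gamma$. Summing over the $2^n$ vertices $u$ of generation $n$ gives
\[
Q(\tau|n=t)\le\frac{C\,2^{-n}e^{h_in}}{\P(\Omega_0)}\sum_u\P(\tau_u=t)
=C'e^{h_in}\,\GW(\tau|n=t).
\]
By (\ref{eq:GW}), the probabilities $Q(Z_n>2h_in^2)$ are summable. So (\ref{eq:near}) has $Q$-probability at least $1/2$ for some $A_i\ge 2C'+2$. Let $Q^{(i)}$ be $Q$ conditioned on this event.
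\end{proof}

\subsection{Freezing a law}

Recall the size-biased Galton--Watson tree \cite{LPP}. It has a distinguished ray, the \emph{spine}. A spine vertex has $k$ children with probability $k2^{-k-1}$. A uniformly chosen child continues the spine, and the others start independent $\GW$-trees. This law has densities $Z_n$, and under it $I_n=1$ and $\E Z_n=1+2n$.

Given a law $Q$ and an integer $t\ge1$, define the law $Q$ {\bf frozen at $t$} as follows. Sample $\tau$ from $Q$, and let $S$ be the set of vertices of generation $t$ with infinitely many descendants. Keep $\tau|2t$ and discard the rest. For each $v\in S$, choose uniformly a descendant of $v$ in generation $2t$, and attach a size-biased tree to it. Attach $\GW$-trees to all other vertices of generation $2t$. All these choices are independent. The resulting tree $\tau'$ satisfies
\begin{equation}\label{eq:frozenI}
I_n(\tau')=I_{\min(n,t)}(\tau).
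\end{equation}

\begin{lem}\label{lem:freeze}
Suppose that $M_n\le Ae^{hn}$ for all $n$, where $A\ge1$, and that $Z_t\le3ht^2$ $Q$-a.s. Then the densities $M'_n$ of the frozen law $Q'$ satisfy
\[
\int (M'_n)^{1/2}\,dQ'\le A^{3/2}\exp\big(18h\sqrt{nt}\,\big)\qquad\mbox{for all }n.
\]
\end{lem}

\begin{proof}
For $n\le2t$ we have $M'_n=M_n$, and the claim is clear. Let $n>2t$. For $v$ in generation $t$, let $Z_n(v)$ be its number of descendants in generation $n$. Put $X_v=Z_n(v)/Z_{2t}(v)$, with $0/0=0$. Given $\tau|2t$ and $S$, the next $n-2t$ generations have density $\prod_{v\in S}X_v$ with respect to $\GW$. Hence
\begin{equation}\label{eq:frozenM}
(M'_n)^{3/2}\le A^{3/2}e^{3ht}\,\one\{Z_t\le3ht^2\}\prod_v(1+X_v^{3/2}),
\end{equation}
where the product is over all of generation $t$.

Under $\GW$, given $\tau|t$, the $X_v$ are i.i.d. Given also $Z_{2t}(v)=z\ge1$, the variable $X_v$ has mean $1$ and second moment at most $1+2n/z$. By Cauchy--Schwarz, its moment of order $3/2$ is at most $1+\sqrt{2n/z}$. By (\ref{eq:GW}), $\GW(Z_t=z)\le t^{-2}$ for $z\ge1$ and $\GW(Z_t>0)\le t^{-1}$. Splitting at $z=t$ gives $\E_{\GW}[Z_t^{-1/2};Z_t>0]\le3t^{-3/2}$. Therefore
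\[
\E_{\GW}X_v^{3/2}\le t^{-1}+3\sqrt{2n}\,t^{-3/2}\le5\sqrt n\,t^{-3/2}.
\]
The integral in the lemma equals $\E_{\GW}(M'_n)^{3/2}$. By (\ref{eq:frozenM}) it is at most $A^{3/2}\exp(3ht+15h\sqrt{nt})$.
\end{proof}

\subsection{Replacing the laws one at a time}

{\bf Proof of Theorem \ref{thm:opt} -- construction:}
Fix $\alpha>0$. Constants in $O(\cdot)$ may depend on $\alpha$. Put $l_k=\lceil e^{-\alpha}k+\sqrt k\,\rceil$, so that
\begin{equation}\label{eq:harm}
\sum_{i=l_k}^k\frac1i=\alpha-e^\alpha k^{-1/2}+O(1/k).
\end{equation}
Choose $i_0\ge2$ so large that, for $i\ge i_0$, Lemma \ref{lem:near} applies, $h_i\le1$, $l_i\le i$ and $l_{i+1}-l_i\in\{0,1\}$. Put $g_{i_0-1}=1$, and choose integers
\[
g_k\ge k^{10}(g_{k-1}+A_k),\qquad k\ge i_0 .
\]
For $i\ge i_0$ let $r(i)=\min\{k>i:l_k>i\}$ and $t_i=g_{r(i)}-g_i$.

Let $\tau_i$, $i\ge i_0$, be independent trees, where $\tau_i$ has the law $Q^{(i)}$ frozen at $t_i$. Denote the densities of this frozen law by $M^{(i)}_n$. Since $t_i\ge g_i\ge i^{10}A_i$, we have $h_it_i^2\ge A_i$, so Lemma \ref{lem:freeze} applies.

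Now grow a size-biased tree, with one change. For each $i\ge i_0$, the spine vertex of generation $g_i-1$ has exactly two children. The first continues the spine, and the second is the root of $\tau_i$. Let $Q_\alpha$ be the law of the resulting tree $\tau$, and let $M_n$ be its densities.

Let $k$ be large and $g_k\le n<g_{k+1}$. Then $k\le n^{1/10}$, and $A_i\le nk^{-10}$ for all $i\le k$. The indices $i_0\le i\le k$ fall into three classes.
\begin{itemize}
\item \emph{Active} indices have $l_k\le i\le k$. For these $n-g_i<t_i$, and $g_i\le nk^{-10}$ unless $i=k$.
\item A \emph{recent} index has $r(i)=k$. There is at most one, namely $l_k-1$, and $t_i\le n$.
\item \emph{Old} indices have $r(i)<k$. For these $t_i\le g_{k-1}\le nk^{-10}$.
\end{itemize}

\noindent{\bf Thickness.} We have $I_n(\tau)=1+\sum_{i\le k}I_{n-g_i}(\tau_i)$. By (\ref{eq:near}) and (\ref{eq:frozenI}), each active $i<k$ contributes $n/i+O(n/k^2)$. The index $k$ and the recent index contribute $O(n/k)$, and each old index contributes $O(nk^{-10})$. By (\ref{eq:harm}), $I_n/n\to\alpha$.

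\medskip
\noindent{\bf Densities.} Let $v_n$ be the spine vertex of generation $n$. Each possible value $(t,v)$ of the pair $(\tau|n,v_n)$ has probability $\GW(\tau|n=t)\,L_n(t,v)$, where
\[
L_n=\prod_{i=i_0}^k8\,M^{(i)}_{n-g_i}(\tau_i).
\]
The factor $8$ is the reciprocal of the $\GW$-probability of having two children. For each $t$ there are at most $Z_n(t)$ choices of $v$, so
\[
\E\Big[\frac{M_n}{Z_nL_n}\Big]\le\sum_t\GW(\tau|n=t)\,M_n(t)=1 .
\]
By (\ref{eq:near}) and the definition of freezing, each $\tau_i$ contributes $O(n^3)$ to $\E Z_n$. So $\E Z_n=O(n^4)$. Markov's inequality and the Borel--Cantelli lemma now give $M_n\le n^8L_n$ for all large $n$, a.s.

For active $i$,
\[
\log M^{(i)}_{n-g_i}\le c^*n/i+n/i^2+\log A_i .
\]
For the other $i\le k$, Lemma \ref{lem:freeze} shows that
\begin{equation}\label{eq:retired}
\log M^{(i)}_{n-g_i}(\tau_i)\le36h_i\sqrt{nt_i}+3\log A_i+6\log n
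\end{equation}
fails with probability at most $n^{-3}$. So a.s., for all large $n$, (\ref{eq:retired}) holds for all these $i$. Its right side is $O(n/k)$ for the recent index, and $O(nk^{-5})$ for each old index. Summing and using (\ref{eq:harm}), we find that a.s.\ for large $n$
\[
\log M_n\le c^*\alpha n-c^*e^\alpha nk^{-1/2}+O(n/k)\le c^*\alpha n-\sqrt n .
\]
This is (\ref{eq:growth}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main} and of (\ref{eq:var}):}
Let $Q$ be any $\alpha$-thick law that satisfies (\ref{eq:growth}) with $0<h\le2$, and let $\Lambda$ be given by Theorem \ref{thm:chaos}. A passage has infinitely many descendants exactly when it hits $x$. Between two consecutive such passages of generation $n$ there is exactly one excursion from $x$ that reaches $C_{n-1}$. By part (ii) of that theorem,
\[
N(x,\rho e^{-n})=I_n(\tau(\xi))-1\qquad\mbox{for all $n$ and $\Lambda$-a.e.\ }\xi.
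\]
By part (i) and the monotonicity of $N(x,\cdot)$, the chaos of $Q$ is carried by $\Th_\alpha$. It is a.s.\ nonzero. By part (iii) and the energy criterion, it vanishes on Borel sets of dimension less than $2-h$. Taking $Q=Q_\alpha$ proves Theorem \ref{thm:main}.

We have $h(Q_1)\le c^*$. If some $1$-thick law had $h(Q)<c^*$, it would satisfy (\ref{eq:growth}) with some $h\in(0,c^*)$. Then $\dim\Th_1\ge2-h$, contradicting (\ref{eq:AQZ}). \qed

\section{Proof of the characterization of local measures (Theorem \ref{thm:local})}

The idea is that a local measure sees how many times the path crosses a tiny annulus, but not how far the path travels between the crossings. The number of long excursions is then essentially binomial.

\subsection{Conditioning on the number of crossings}

Fix a Borel set $K$ whose closure is a compact subset of $\D\setminus\{0\}$. For $y\in K$ let $\varphi_y(w)=(w-y)/(1-\bar yw)$, and call $-\log|\varphi_y(w)|$ the \emph{level} of $w$ about $y$. We have
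\begin{equation}\label{eq:mob}
|w-y|/2\le|\varphi_y(w)|\le|w-y|/(1-|y|).
\end{equation}
The level of $W$ is a time-changed linear Brownian motion, which first hits $0$ at time $\zeta$. Let $U_{j,m}(y)$ be its number of upcrossings of $[j,m]$ before $\zeta$, and put $V_m(y)=U_{m-1,m}(y)$. We always take the integer $j$ larger than the initial level $\log(1/|y|)$, for all $y\in K$. Put
\[
m'=m+\lceil10\log m\rceil,\qquad q_{j,m}=\frac j{(m-j)(m-1)},
\]
and let $D_m(y)$ be the open disc of points of level greater than $m'$.

Suppose that $V_m(y)=z\ge1$. The path then splits into $z$ \emph{inner} pieces, from level $m$ to level $m-1$, and $z+1$ \emph{outer} pieces. Call an inner piece \emph{long} if it reaches level $m'$. Call an outer piece other than the first \emph{long} if it reaches level $j$. The part of a long piece before it first reaches that level is its \emph{head}, and the rest is its \emph{tail}. Let $\mathcal J$ be the ordered list of the first outer piece and the tails of the long outer pieces. It determines $U_{j,m}(y)$. It also determines $W^A$ whenever all points of $A$ have level less than $j$.

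\begin{lem}\label{lem:binom}
Let $m$ be large and $j\le m/2$. There are laws $P^y_z$ for $\mathcal J$, $1\le z\le m^3$, with the following properties.
\begin{enumerate}
\item[(a)] Under $P^y_z$, the variable $U_{j,m}-1$ is binomial with parameters $z-1$ and $q_{j,m}$. The law of $\mathcal J$ given $U_{j,m}$ does not depend on $z$.
\item[(b)] For all nonnegative functions $X$ of $W^{D_m(y)}$ and $F$ of $\mathcal J$,
\[
\E[XF;\,V_m(y)=z]=e^{\pm4C_0/m}\;\E[X;\,V_m(y)=z]\int F\,dP^y_z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By conformal invariance we may work with the time-changed image of $W$ under $\varphi_y$, whose pieces determine those of $W$. Rotate every piece except the first so that it starts at angle $0$. Given $V_m=z$, the rotated pieces are independent. The $z-1$ middle outer pieces start at level $m-1$ and are conditioned to reach $m$ before $0$. By gambler's ruin, each is long with probability
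\[
\frac1{m-j}\cdot\frac jm\Big/\frac{m-1}m=q_{j,m}.
\]
The number of long middle pieces is $U_{j,m}-1$.

Let $\mathcal I$ be the ordered list of the tails of the long inner pieces. It determines $X$. Condition on the first piece, on the rotated pieces that are not long, on the tails rotated to start at angle $0$, and on the sequence of integer levels visited by each head. The angular increments of the heads are then independent, and each head has at least $m'-m$ steps.

The true starting angle of a tail is the increment of its head plus a quantity determined by the earlier pieces. So, by (\ref{eq:angle}), these at most $2z$ angles have joint density $e^{\pm\eta}$ with respect to the uniform law, where $\eta=2C_0m^3\beta^{m'-m}\le2C_0/m$.

Replace them by independent uniform angles. Then $\mathcal I$ and $\mathcal J$ become independent, and the new law $P^y_z$ of $\mathcal J$ satisfies (a). Comparing the two joint laws, once for $XF$ and once for $X$, gives (b).
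\end{proof}

For each large $m$, fix a partition $\mathcal B_m$ of $K$ into $O(m^{20}e^{2m})$ Borel sets $B$, with points $y_B\in B$ such that $B\subset D_m(y_B)$. This is possible by (\ref{eq:mob}). By locality, Lemma \ref{lem:binom} applies with $X=\mu(B)$ and $y=y_B$.

Let $\Pi$ be the finite measure $\P(dW)\,\mu(dx)$ on pairs $(W,x)$ with $x\in K$. We regard $U_{j,m}$ and $V_m$ as functions of such a pair, by evaluating them at $y_B$ for the set $B\in\mathcal B_m$ that contains $x$. There is $c=c(K)>0$ such that
\begin{equation}\label{eq:sandwich}
N(x,4e^{-j})\le U_{j,m},\qquad
\limsup_{m\to\infty}U_{j,m}\le N(x,ce^{-j})+1 .
\end{equation}
The first inequality follows from (\ref{eq:mob}). For the second, put $r=ce^{-j}$ with $c$ small. For large $m$, each upcrossing starts farther than $r$ from $x$ and ends within $4e^{-m}$ of $x$. The path has finitely many successive pieces from distance $r/2$ to distance $r$ from $x$. At most $N(x,r)+1$ of them hit $x$, and the others stay a positive distance away.

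\subsection{The dimension bound}

Fix $0<a<a'<\alpha$. Choose $0<\varepsilon<1/2$ with $a/(1-\varepsilon)<a'$, and put $j=\lfloor\varepsilon m\rfloor$. For $z\le am^2$, the binomial variable in Lemma \ref{lem:binom} has mean at most $(1+o(1))aj/(1-\varepsilon)$. Chernoff's bound and summation over $z$ and $B$ give
\[
\Pi(V_m\le am^2,\ U_{j,m}\ge a'j)\le Ce^{-c'm}\,\E\mu(K)
\]
for some $c'>0$. This is summable in $m$. For $x\in\Th_\alpha$, (\ref{eq:sandwich}) shows that $U_{j,m}\ge a'j$ for all large $m$. Hence
\begin{equation}\label{eq:lowerV}
V_m>am^2\quad\mbox{for all large $m$},\qquad\Pi\mbox{-a.e.}
\end{equation}

On the other hand, $\P(V_m(y)>z)\le(1-1/m)^{\lfloor z\rfloor}$ by gambler's ruin. So the mean number of $B\in\mathcal B_m$ with $V_m(y_B)>am^2$ is $O(m^{20}e^{(2-a)m})$. Each $B$ has diameter at most $4e^{-m}$. The set of $x\in K$ satisfying (\ref{eq:lowerV}) therefore a.s.\ has dimension at most $2-a$ if $a\le 2$, and is a.s.\ empty if $a>2$. Now let $a\uparrow\alpha$, and let $K$ exhaust $\D\setminus\{0\}$. Since $W$ a.s.\ never returns to $0$, we have $\mu\{0\}=0$. This proves part (i). \qed

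\subsection{Uniqueness}

We first show that
\begin{equation}\label{eq:limitV}
V_m/m^2\to\alpha\qquad\mbox{in $\Pi$-measure.}
\end{equation}
The lower bound is (\ref{eq:lowerV}). For the upper bound, note that by the first moment estimate above, a.s.\ $V_m(y_B)\le m^3$ for all $B\in\mathcal B_m$ once $m$ is large. So $\Pi(V_m>m^3)\to0$. Let $\alpha<a'<a$, and keep $j$ fixed. Lemma \ref{lem:binom} and Poisson approximation give
\[
\limsup_m\Pi(am^2\le V_m\le m^3,\ U_{j,m}\le a'j)
\le\E\mu(K)\;\P(\mathrm{Poisson}(aj)\le a'j).
\]
By (\ref{eq:sandwich}),
\[
\limsup_m\Pi(U_{j,m}>a'j)\le\Pi\big(N(x,ce^{-j})+1>a'j\big).
\]
Both right sides tend to $0$ as $j\to\infty$. This proves (\ref{eq:limitV}).

Next suppose that $\overline K$ lies in an open disc $D$, and let $F$ be a function of $W^{\D\setminus D}$ with $0\le F\le1$. Fix $j$ so large that, for every $y\in K$, all points of level at least $j$ lie in $D$. Then $F$ is a function of $\mathcal J$. Put $z_m=\lfloor\alpha m^2\rfloor$. By part (a) of Lemma \ref{lem:binom}, the total variation distance between $P^y_z$ and $P^y_{z_m}$ is at most
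\[
|z-z_m|\,q_{j,m}=O(j\,|z-z_m|/m^2).
\]
Together with part (b) and (\ref{eq:limitV}), this yields
\begin{equation}\label{eq:determined}
\E[\mu(K)F]=\lim_{m\to\infty}\sum_{B\in\mathcal B_m}\E\mu(B)\int F\,dP^{y_B}_{z_m}.
\end{equation}
The right side depends on $\mu$ only through its intensity.

Finally, let $\mu'$ be another local measure on $\Th_\alpha$ with the same intensity, and let $K$ be general again. Let $G(w)=g(w(s_1),\dots,w(s_r))$, where $g$ is continuous with values in $[0,1]$ and the cemetery point is isolated. Partition $K$ into finitely many Borel sets $K_l$ of diameter less than $\delta$, and choose open discs $D_l\supset\overline{K_l}$ of radius $2\delta$. By (\ref{eq:determined}),
\[
\sum_l\E\big[\mu(K_l)\,G(W^{\D\setminus D_l})\big]
=\sum_l\E\big[\mu'(K_l)\,G(W^{\D\setminus D_l})\big].
\]
Occupation measure has no atoms, so the largest time spent in a disc of radius $2\delta$ tends to $0$ with $\delta$. Also $\zeta\notin\{s_1,\dots,s_r\}$ a.s. Hence $\max_l|G(W^{\D\setminus D_l})-G(W^{\D})|\to0$ a.s. By dominated convergence,
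\[
\E[\mu(K)\,G(W^{\D})]=\E[\mu'(K)\,G(W^{\D})].
\]
Both $\mu(K)$ and $\mu'(K)$ are functions of $W^{\D}$, so they are a.s.\ equal. Letting $K$ range over a countable determining class proves (ii).

For the last assertion of the theorem, let $f$ be the density of $\E\mu$ with respect to $\E\M_\alpha$, and apply (ii) with $\mu'=f\M_\alpha$. \qed

\section{Concluding remarks}

\begin{enumerate}
\item For an open disc $D$, the set $\Th_\alpha\cap D$ is determined by $W^D$. So the restriction of any local measure to $\Th_\alpha$ is local. By Theorems \ref{thm:main} and \ref{thm:local}, for $\alpha<2/c^*$ the measure $\nu_\alpha$ is a.s.\ singular to any given local measure. Although thickness is a local property, a local measure cannot find the bulk of the thick points.

\item Theorem \ref{thm:chaos}(iii) gives more than the dimension. For $\alpha<2/c^*$, the set $\Th_\alpha$ a.s.\ has positive Riesz capacity at the critical exponent $2-c^*\alpha$.

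\item The law $Q_\alpha$ depends on choices, and we do not claim that $\nu_\alpha$ is unique. The value of $c^*$ (Question 1 of \cite{AQZ}) also remains unknown. Both matters lead to the following question.
\begin{quote}
\it Do all minimizers in (\ref{eq:var}) have the same large-scale statistics? In particular, does $Z_n/n^2$ converge, in logarithmic density, to the same constant under each of them?
\end{quote}
\end{enumerate}

\end{document}
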